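\documentclass[reqno]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\md}{\mathrm{d}}
\newcommand{\bR}{\mathbb{R}^d}
\newcommand{\bS}{\mathbb{S}^{d-1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\mP}{\mathrm{m}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Bt}{\tilde{\mathcal{B}}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fin}{f_{\mathrm{in}}}
\newcommand{\g}{\gamma_{ij}}
\newcommand{\gw}{\bar{\gamma}}
\newcommand{\gm}{\bar{\bar{\gamma}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Boltzmann systems by monotone iteration]{Boltzmann bi-linear systems by monotone iteration:\\ Monatomic and polyatomic mixtures with finite energy}
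\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the existence and uniqueness theorem of Alonso, Gamba and Pavi\'c-\v Coli\'c for the space homogeneous Boltzmann system of a mixture of monatomic and polyatomic gases. The solution is the increasing limit of an iteration of Arkeryd's type, and this limit lies below every solution that does not gain energy. One weighted estimate on the iterates shows that the limit loses neither mass nor energy, which gives existence and uniqueness together.

All types of collisions are treated at once, and the main tools are monotone convergence and Gronwall's lemma. The proof also removes a hypothesis: the initial data need only positive species masses and finite energy, and no moment of order above two.
\end{abstract}

\maketitle

\noindent
\textbf{Keywords.} System of Boltzmann equations; Polyatomic gas mixtures; Monotone iteration; Povzner inequality.

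\smallskip
\noindent
\textbf{AMS subject classifications.} 35Q20, 76P05, 82C40.

\section{Introduction}

The purpose of this paper is to give an elementary solution of the Cauchy problem for the space homogeneous Boltzmann system that describes a mixture of monatomic and polyatomic gases. The model goes back to \cite{BBBD}. It assigns a continuous internal energy to each polyatomic molecule and parametrizes collisions by the Borgnakke--Larsen procedure \cite{BL,BDLP,DMS}. The collision kernels are of cutoff Maxwell or hard potential type, with rates $\g\in[0,2]$ that depend on the pair of species.

Alonso, Gamba and Pavi\'c-\v Coli\'c \cite[Theorem 7.2]{AGP} proved existence and uniqueness for this system when the data have positive species masses and a finite moment of order
\[
(2+\gm-\gw)^+,\qquad \gm=\max_{i,j}\g,\qquad \gw=\min_i\max_j\g>0 .
\]
Their work extends earlier results on monatomic mixtures \cite{GP-mix} and on a single polyatomic gas \cite{GP-poly}. It first derives energy identities and averaging estimates for each type of collision, and from them differential inequalities for high moments. It then verifies the H\"older, sub-tangent and one-sided Lipschitz conditions of an ODE theorem in Banach spaces, and finally approximates general data by data with many moments. The same route is taken in \cite{AG} and in the review \cite{AC}. For the space inhomogeneous system we refer to \cite{AL,LN}.

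We use instead the monotonicity method of Arkeryd \cite{Ark}. A term built from the conserved quantities is added to both sides of the equation, so that the right-hand side preserves order and can be iterated. Gr\"unfeld \cite{Gr07,Gr19} gave this method an abstract form, with applications to inelastic and reacting gases, and a majorant collision rate of a similar kind appears in Fournier's series expansion \cite{Fou}. The iteration, the comparison argument for uniqueness, and the use of Gronwall's lemma on the missing energy all belong to the method of Arkeryd and Gr\"unfeld. In their work it requires four moments of the data, so it does not yield the theorem of \cite{AGP}.

Our contribution is to remove that requirement. We choose the added term so that the dissipation in Povzner's inequality \cite{Pov} is a fixed fraction of it. The iterates then obey a time-weighted moment estimate, Proposition \ref{Prop: main}, which is the counterpart of the generation of moments in \cite{Des,Wen97}. The only geometric input is Lemma \ref{Lemma: averaging}: on average, both particles leave a collision with a fixed share of the energy. To show that no energy is missing in the limit, we estimate the missing mass first and thereby gain a factor $t$. This device is borrowed from the uniqueness proof of Mischler and Wennberg \cite{MW}, who settled the case of one monatomic gas with finite energy; see also \cite{LM}. We never truncate the kernel, approximate the data, estimate the difference of two solutions, or prove moment bounds for an arbitrary solution.

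The outcome is Theorem \ref{Th: main}, which gives existence, uniqueness, regularity in time, and generation and propagation of moments for all data with positive species masses and finite energy. It contains \cite[Theorem 7.2]{AGP}, and we are not aware of an earlier finite energy result for this system. As in \cite{AGP}, solutions are not allowed to gain energy; see Remark \ref{Remark: energy}. No result of the papers above is used in the proof.

Sections \ref{Sec: model}--\ref{Sec: kernels} recall the model, the notation and the assumptions. The proof occupies the remaining three sections: the collision operator is estimated in Section \ref{Sec: operator}, the iteration and its moments are studied in Section \ref{Sec: moments}, and the theorem is stated and proved in Section \ref{Sec: exi uni}.

\section{System of Boltzmann equations for a mixture of monatomic and polyatomic gases}\label{Sec: model}

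Let $d\geq2$. There are $P$ species, with molecular masses $m_i>0$. For a monatomic species the state space is $X_i=\bR$, and we set $I=0$ and $w=1$. For a polyatomic species it is $X_i=\bR\times[0,\infty)$, and we set $w=I^{\alpha_i}$ with a given $\alpha_i>-1$. We regard the vector $[f_i]_{1\leq i\leq P}$ of distribution functions as one function $f$ of $\xi=(i,v,I)$ on the disjoint union $X$ of the $X_i$, with Lebesgue measure $\md\xi$. Primes and stars on a function denote evaluation at $\xi'$, $\xi_*$ or $\xi'_*$.

\subsection{Collisions}
For $\xi\in X_i$ and $\xi_*\in X_j$ put
\[
V=\frac{m_iv+m_jv_*}{m_i+m_j},\qquad u=v-v_*,\qquad \mu_{ij}=\frac{m_im_j}{m_i+m_j},\qquad E=\frac{\mu_{ij}}{2}|u|^2+I+I_* .
\]
A collision with parameter $\omega=(\sigma,r,R)\in\bS\times[0,1]^2$ produces the states $\xi'\in X_i$ and $\xi'_*\in X_j$ given by
\begin{equation}\label{coll rules}
\begin{aligned}
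v'&=V+\frac{m_j}{m_i+m_j}\sqrt{\frac{2RE}{\mu_{ij}}}\,\sigma, &\qquad I'&=r(1-R)E,\\
v'_*&=V-\frac{m_i}{m_i+m_j}\sqrt{\frac{2RE}{\mu_{ij}}}\,\sigma, &\qquad I'_*&=(1-r)(1-R)E .
\end{aligned}
\end{equation}
The parameter is integrated against $\md\omega=\md\sigma\,\md\pi_{ij}(r,R)$, where
\[
\md\pi_{ij}=\begin{cases}
\text{unit mass at $R=1$ ($r$ plays no role)}, &\text{mono-mono},\\
(1-R)^{\alpha_i}R^{d/2-1}\,\md R\ \text{ on } r=1, &\text{poly-mono},\\
(1-R)^{\alpha_j}R^{d/2-1}\,\md R\ \text{ on } r=0, &\text{mono-poly},\\
r^{\alpha_i}(1-r)^{\alpha_j}(1-R)^{\alpha_i+\alpha_j+1}R^{d/2-1}\,\md r\,\md R, &\text{poly-poly}.
\end{cases}
\]
(The factor $R^{d/2-1}$ is printed in \cite{AGP} as $\sqrt R$, its value for $d=3$. The exponent matters only for the weak form \eqref{weak form} below.)

The pair $(\xi,\xi_*)$ is determined by $V$, $E$ and its own parameter
\[
\omega'=\Big(\hat u,\ \frac{I}{I+I_*},\ \frac{\mu_{ij}|u|^2}{2E}\Big),\qquad \hat u=\frac{u}{|u|}.
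\]
Polar coordinates in $u$ give $ww_*\,\md\xi\,\md\xi_*=h_{ij}(E)\,\md V\,\md E\,\md\omega'$, where $h_{ij}$ is a multiple of a power of $E$. The map $(\xi,\xi_*,\omega)\mapsto(\xi',\xi'_*,\omega')$ fixes $V,E$ and exchanges $\omega$ with $\omega'$. Hence it is an involution that preserves $ww_*\,\md\xi\,\md\xi_*\,\md\omega$.

\subsection{The collision operator and its weak form}
The collision kernel $\B\geq0$ is micro-reversible and symmetric,
\[
\B(\xi,\xi_*,\omega)=\B(\xi',\xi'_*,\omega')=\B\big(\xi_*,\xi,(-\sigma,1-r,R)\big).
\]
In particular $\nu(\xi,\xi_*):=\int\B\,\md\omega$ is symmetric. Set
\[
Q^+(f,g)=\iint f'g'_*\,\frac{ww_*}{w'w'_*}\,\B\,\md\omega\,\md\xi_*,\qquad Q(f,g)=Q^+(f,g)-f\int\nu\,g_*\,\md\xi_*,
\]
and write $Q(f)=Q(f,f)$. The Cauchy problem of \cite{AGP} is
\begin{equation}\label{BS}
\partial_tf=Q(f),\qquad f(0)=\fin .
\end{equation}
By the invariance above and Tonelli's theorem, all measurable $f,g,\phi\geq0$ satisfy
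\begin{equation}\label{weak form}
\int Q^+(f,g)\,\phi\,\md\xi=\iiint fg_*\,\phi'\,\B\,\md\omega\,\md\xi_*\,\md\xi .
\end{equation}
When $f=g$, the symmetry of $\B$ allows us to replace $\phi'$ by $\frac12(\phi'+\phi'_*)$.

\section{Notation and functional spaces}\label{Sec: notation}

With $\mP=\sum_i m_i$, define
\[
x=\la\xi\ra^2=1+\frac1\mP\Big(\frac{m_i}{2}|v|^2+I\Big).
\]
By \eqref{coll rules},
\begin{equation}\label{energy}
x'+x'_*=x+x_*=2+\frac{m_i+m_j}{2\mP}|V|^2+\frac{E}{\mP}.
\end{equation}
The space $L^1_k$ has the norm $\|f\|_k=\int|f|\la\xi\ra^k\,\md\xi$. For $f\geq0$ we write $\mm_k[f]=\|f\|_k$ and $\mm_0^j[f]=\int_{X_j}f\,\md\xi$. We call $\mm_0^j$ the species masses and $\mm_2$ the energy.

Throughout, the initial datum is fixed and satisfies
\begin{equation}\label{data}
0\leq\fin\in L^1_2,\qquad \mm_0^j[\fin]>0\quad\text{for } j=1,\dots,P .
\end{equation}
The letters $c,C$ denote positive constants that may change from line to line. They depend only on the model, on the species masses and energy of $\fin$, and on the order of the moment under study. Integrals of non-negative functions take values in $[0,\infty]$, with $0\cdot\infty=0$.

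\section{Assumptions on the collision kernels}\label{Sec: kernels}

The assumptions are those of \cite[Section 4]{AGP}. The rates satisfy
\[
\g=\gamma_{ji}\in[0,2],\qquad \gw=\min_i\max_j\g>0 .
\]
For $\xi\in X_i$ and $\xi_*\in X_j$,
\begin{equation}\label{kernel}
b_{ij}(\hat u\cdot\sigma)\,\tilde b^{lb}_{ij}(r,R)\,\Bt\ \leq\ \B\ \leq\ b_{ij}(\hat u\cdot\sigma)\,\tilde b^{ub}_{ij}(r,R)\,\Bt,\qquad \Bt=\Big(\frac E\mP\Big)^{\g/2},
\end{equation}
with non-negative functions $b_{ij}$, $\tilde b_{ij}^{lb}$, $\tilde b_{ij}^{ub}$ such that
\[
\kappa^{lb}_{ij}:=\int b_{ij}\,\tilde b^{lb}_{ij}\,\md\omega>0,\qquad \kappa^{ub}_{ij}:=\int b_{ij}\,\tilde b^{ub}_{ij}\,\md\omega<\infty .
\]
The positivity of $\kappa^{lb}_{ij}$ is implicit in \cite{AGP}, where the averaging lemma requires it.

Let $K=\max_{i,j}\kappa_{ij}^{ub}$ and introduce the majorant rate
\[
N=N(\xi,\xi_*)=K\big(x^{\g/2}+x_*\big),\qquad N_*=N(\xi_*,\xi).
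\]
By \eqref{energy}, $E/\mP\leq x+x_*$. From $|v|^2\leq2|u|^2+2|v_*|^2$ and $I\leq E$ we get $x\leq C(E/\mP+x_*)$. Raising both inequalities to the power $\g/2\in[0,1]$, and using $x,x_*\geq1$, gives
\begin{equation}\label{N bounds}
\nu\leq N\leq K(x+x_*),\qquad \Bt\geq cN-x_* .
\end{equation}

\section{Estimates on the collision operator}\label{Sec: operator}

\subsection{Averaging over the collision parameters}

\begin{lemma}[Averaging Lemma]\label{Lemma: averaging}
For all pairs of species, $\displaystyle\int x'x'_*\,\B\,\md\omega\geq c\,(x+x_*)^2\,\Bt$.
\end{lemma}

\begin{proof}
Write $V=|V|\hat V$ with $\hat V\in\bS$, and let $\tau=1-(\hat V\cdot\sigma)^2$. By \eqref{coll rules}, both $v'$ and $v'_*$ have the form $V+\rho\sigma$ with $\rho^2\geq cRE$. Projecting onto $\sigma^\perp$ and onto $\hat V^\perp$ shows that $|V+\rho\sigma|^2\geq\tau\max\{|V|^2,\rho^2\}$. Thus, by \eqref{energy},
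\[
\min\{x',x'_*\}\geq c\,\big(1+\tau|V|^2+\tau RE\big)\geq c\,\tau R\,(x+x_*),\qquad \max\{x',x'_*\}\geq\tfrac12(x+x_*).
\]
With \eqref{kernel} this yields
\[
\int x'x'_*\,\B\,\md\omega\geq c\,(x+x_*)^2\,\Bt\int R\,\tilde b^{lb}_{ij}\,\md\pi_{ij}\int_{\bS}\tau\,b_{ij}(\hat u\cdot\sigma)\,\md\sigma .
\]
The first integral on the right is positive, because $\kappa_{ij}^{lb}>0$ and $R>0$ almost everywhere. In the second, rotate $\hat u$ to a fixed vector. The integral becomes a continuous function of $\hat V\in\bS$, which is positive because $\tau>0$ for $\sigma\neq\pm\hat V$. It therefore has a positive minimum.
\end{proof}

\begin{lemma}[Povzner inequality]\label{Lemma: Povzner}
For every $p>1$,
\[
\int\big((x')^p+(x'_*)^p-x^p-x_*^p\big)\,\B\,\md\omega\leq-c\,\big(Nx^p+N_*x_*^p\big)+C\,\big(x^px_*+x\,x_*^p\big).
\]
\end{lemma}

\begin{proof}
The ratio $\big(1-\theta^p-(1-\theta)^p\big)/\big(\theta(1-\theta)\big)$ is continuous and positive on $(0,1)$ and tends to $p$ at both ends. Hence it lies between two positive constants. Taking $\theta=x/s$ and $\theta=x'/s$, where $s=x+x_*=x'+x'_*$, we get
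\[
s^p-x^p-x_*^p\leq Cs^{p-2}xx_*,\qquad s^p-(x')^p-(x'_*)^p\geq c\,s^{p-2}x'x'_* .
\]
Subtract these and integrate against $\B\,\md\omega$. By $\nu\leq Ks$ and Lemma \ref{Lemma: averaging}, the integral in the statement is at most
\[
Cs^{p-1}xx_*-c\,s^p\Bt\leq C\big(x^px_*+x\,x_*^p\big)-c\,\big(x^p+x_*^p\big)\Bt .
\]
Finally, \eqref{N bounds} gives $x^p\Bt\geq cNx^p-x^px_*$, and symmetrically for $x_*^p\Bt$.
\end{proof}

\subsection{The collision operator in a monotone form}
For $f\geq0$ define
\[
\Gamma(f)=Q^+(f,f)+f\int(N-\nu)f_*\,\md\xi_*,\qquad \Lambda(f)=\int Nf_*\,\md\xi_* .
\]
Since $N\geq\nu$, the map $\Gamma$ is non-negative, preserves order and commutes with increasing limits. For $0\leq f\in L^1_2$ we have $Q(f)=\Gamma(f)-\Lambda(f)f$, and
\begin{equation}\label{Lambda}
\Lambda(f)=K\Big(\sum_{j}\mm_0^j[f]\,x^{\g/2}+\mm_2[f]\Big)\quad\text{on } X_i .
\end{equation}
So $\Lambda(f)$ depends on $f$ only through the quantities that should be conserved. We freeze it at its initial value and set
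\[
\lambda=\Lambda(\fin),\qquad \cS=\big\{f\geq0:\ \mm_2[f]\leq\mm_2[\fin],\ \ \mm_0^j[f]\leq\mm_0^j[\fin]\text{ for all }j\big\}.
\]
By \eqref{Lambda} and \eqref{data},
\begin{equation}\label{lambda bounds}
c\,x^{\gw/2}\leq\lambda\leq Cx,\qquad\text{and}\qquad \Lambda(f)\leq\lambda\quad\text{for } f\in\cS .
\end{equation}
Consequently, for $p>1$, $\eta>0$ and $L\geq0$,
\begin{equation}\label{absorb}
L\,x^p\leq\eta\,\lambda\,x^p+C\eta^{-\beta}L^{1+\beta}\,x,\qquad \beta:=\frac{2p-2}{\gw}.
\end{equation}
Indeed, either $L\leq\eta\lambda$, or else $x^{p-1}\leq C\lambda^\beta\leq C(L/\eta)^\beta$.

\begin{lemma}[Moments of $\Gamma$]\label{Lemma: Gamma}
If $0\leq f\in L^1_2$, and $\phi$ is $x$ or one of the indicators $\mathbf 1_{X_j}$, then
\begin{equation}\label{Gamma cons}
\int\Gamma(f)\,\phi\,\md\xi=\int\Lambda(f)f\,\phi\,\md\xi .
\end{equation}
Moreover, for every $p>1$ there is $\eta\in(0,\frac13)$ such that all $f\in\cS$ satisfy
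\begin{equation}\label{Gamma p}
\int\Gamma(f)\,x^p\,\md\xi\leq(1-2\eta)\int\lambda f\,x^p\,\md\xi+C .
\end{equation}
\end{lemma}

\begin{proof}
For any finite $\phi\geq0$, the weak form \eqref{weak form} and the symmetry of $\nu$ give
\[
\int\Gamma(f)\,\phi\,\md\xi=\frac12\iint ff_*\Big\{\int\big(\phi'+\phi'_*-\phi-\phi_*\big)\B\,\md\omega+N\phi+N_*\phi_*\Big\}\,\md\xi_*\,\md\xi .
\]
The expression in braces is non-negative, so no integrability is needed. For $\phi=x$ and $\phi=\mathbf 1_{X_j}$ the inner integral vanishes, which proves \eqref{Gamma cons}. For $\phi=x^p$, apply Lemma \ref{Lemma: Povzner}, decreasing its constant $c$ if necessary so that $c=3\eta<1$:
\[
\int\Gamma(f)\,x^p\,\md\xi\leq(1-3\eta)\int\Lambda(f)f\,x^p\,\md\xi+C\,\mm_2[f]\int f\,x^p\,\md\xi .
\]
Now use $\Lambda(f)\leq\lambda$ in the first term, and \eqref{absorb} with $L=C\,\mm_2[\fin]$ in the second.
\end{proof}

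\section{Polynomial moment estimates on the minimal solution}\label{Sec: moments}

We solve $\partial_tf+\lambda f=\Gamma(f)$ by iteration. For measurable $g(t,\xi)\geq0$ let
\[
\cT g(t)=e^{-\lambda t}\fin+\int_0^te^{-\lambda(t-s)}\,\Gamma(g(s))\,\md s,
\]
and put $f^0=0$, $f^{n+1}=\cT f^n$. Since $\cT$ preserves order, the sequence $f^n$ increases pointwise to a function $f$. By monotone convergence,
\begin{equation}\label{fixed point}
f=\cT f,\qquad\text{and in particular}\qquad f(t)\geq e^{-\lambda t}\fin .
\end{equation}
From now on $f$ denotes this limit.

If $g(t)\in\cS$ for all $t$, then $\int\Gamma(g)\,\md\xi\leq\int\lambda g\,\md\xi\leq C$ by \eqref{Gamma cons} and \eqref{lambda bounds}. Hence, for almost every $\xi$, the function $\cT g$ is locally absolutely continuous in $t\geq0$, and
\begin{equation}\label{linear ODE}
\partial_t\cT g+\lambda\,\cT g=\Gamma(g),\qquad \cT g(0)=\fin .
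\end{equation}

\begin{proposition}[Weighted moment estimate]\label{Prop: main}
We have $f(t)\in\cS$ for all $t\geq0$. Let $p>1$, with $\beta$ as in \eqref{absorb} and $\eta$ as in \eqref{Gamma p}. If $\chi\in\mathcal C^1([0,\infty))$ is non-decreasing, and positive for $t>0$, then
\begin{equation}\label{main estimate}
\chi(t)\,\mm_{2p}[f](t)+\eta\int_0^t\!\!\int\chi\,\lambda f\,x^p\,\md\xi\,\md s\leq\chi(0)\,\mm_{2p}[\fin]+C\int_0^t\chi\Big(1+\big(\dot\chi/\chi\big)^{1+\beta}\Big)\md s ,
\end{equation}
where $\dot\chi$ is the derivative of $\chi$, and $C$ does not depend on $\chi$ or $t$.
\end{proposition}

\begin{proof}
By monotone convergence, it suffices to prove both claims for the iterates.

\subsubsection*{Masses and energy}
We show by induction that $f^n(t)\in\cS$ and $\int_0^t\!\int\lambda f^nx\,\md\xi\,\md s<\infty$ for all $t$. This is clear for $n=0$. Assume it for $n$, and integrate \eqref{linear ODE}, with $g=f^n$, against $\phi=x$ or $\phi=\mathbf 1_{X_j}$. By \eqref{Gamma cons} and $\Lambda(f^n)\leq\lambda$,
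\[
\int f^{n+1}(t)\,\phi\,\md\xi+\int_0^t\!\!\int\lambda f^{n+1}\phi\,\md\xi\,\md s\leq\int\fin\,\phi\,\md\xi+\int_0^t\!\!\int\lambda f^{n}\phi\,\md\xi\,\md s<\infty .
\]
Thus the double integral on the left is finite. It is at least the one on the right, because $f^{n+1}\geq f^n$. Therefore $f^{n+1}(t)\in\cS$.

\subsubsection*{Higher moments}
Fix $t$, and assume that the right-hand side of \eqref{main estimate} is finite. Multiply \eqref{linear ODE} by $\chi x^p$, and bound $\dot\chi\,x^p$ by \eqref{absorb} with $L=\dot\chi/\chi$. For almost every $\xi$ and almost every time,
\[
\partial_t\big(\chi f^{n+1}x^p\big)+(1-\eta)\,\chi\,\lambda f^{n+1}x^p\leq\chi\,\Gamma(f^n)\,x^p+C\chi\,\big(\dot\chi/\chi\big)^{1+\beta}f^{n+1}x .
\]
Integrate over $(0,t)$ and then over $X$, and write $A_n=\int_0^t\!\int\chi\,\lambda f^nx^p\,\md\xi\,\md s$. By \eqref{Gamma p} and $f^{n+1}\in\cS$,
\[
\chi(t)\,\mm_{2p}[f^{n+1}](t)+(1-\eta)A_{n+1}\leq(1-2\eta)A_n+H,
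\]
where $H$ is the right-hand side of \eqref{main estimate}. Since $A_0=0$, every $A_n$ is finite. Since $A_n\leq A_{n+1}$, we conclude that $\chi(t)\,\mm_{2p}[f^{n+1}](t)+\eta A_{n+1}\leq H$.
\end{proof}

\begin{corollary}[Generation and propagation of polynomial moments]\label{Cor: moments}
For all $t>0$,
\begin{equation}\label{key}
\int_0^t s\int\lambda f(s)\,x\,\md\xi\,\md s<\infty .
\end{equation}
Moreover, for every $k>2$ there is a constant $C_k$ such that, for all $t>0$,
\begin{align}
\mm_k[f](t)&\leq C_k\big(1+t^{-(k-2)/\gw}\big),\label{gen}\\
\mm_k[f](t)&\leq e^{-t}\,\mm_k[\fin]+C_k\,(1-e^{-t}).\label{prop}
\end{align}
\end{corollary}

\begin{proof}
We make three choices in \eqref{main estimate}. For \eqref{key}, take $\chi(s)=s$ and $p=1+\gw/4$. Then $\beta=\frac12$, and the integrand on the right is $s+s^{-1/2}$. For \eqref{gen}, take $p=k/2$ and $\chi(s)=s^{1+\beta}e^s$. The integrand is then at most $Ce^s(s^{1+\beta}+1)$, and its integral is at most $Ce^t(t^{1+\beta}+t)$. For \eqref{prop}, take $p=k/2$ and $\chi(s)=e^s$.
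\end{proof}

\section{Existence and uniqueness theory}\label{Sec: exi uni}

By \eqref{weak form} and the inequalities $\nu\leq2Kxx_*$ and $x'\leq2xx_*$,
\begin{equation}\label{bilinear}
\|Q(g,h)\|_k\leq C\,\|g\|_{k+2}\,\|h\|_{k+2},\qquad k\geq0 .
\end{equation}
In particular $Q$ maps $L^1_2$ into $L^1$, and the following definition makes sense.

\begin{definition}\label{Def: solution}
A solution of \eqref{BS} is a non-negative $g\in\mathcal C([0,\infty),L^1)$ such that, for all $t\geq0$,
\[
\mm_2[g](t)\leq\mm_2[\fin]\qquad\text{and}\qquad g(t)=\fin+\int_0^tQ(g(s))\,\md s\quad\text{in }L^1 .
\]
\end{definition}

\begin{theorem}\label{Th: main}
Let the kernel be as in Section \ref{Sec: kernels}, and let $\fin$ satisfy \eqref{data}. Then \eqref{BS} has exactly one solution, namely the function $f$ of Section \ref{Sec: moments}. It conserves the species masses and the energy, satisfies \eqref{gen} and \eqref{prop}, and belongs to $\mathcal C^1((0,\infty),L^1_k)$ for every $k\geq 0$. It belongs to $\mathcal C([0,\infty),L^1_k)$ for every $k\geq2$ such that $\fin\in L^1_k$.
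\end{theorem}

Taking $k=(2+\gm-\gw)^+$, that is, any fixed exponent above $2+\gm-\gw$, we obtain the main theorem of \cite{AGP}.

\begin{corollary}[{\cite[Theorem 7.2]{AGP}}]\label{Cor: AGP}
Let
\[
\tilde\Omega=\big\{g\in L^1_2:\ g\geq0,\ \ \mm_0^j[g]>0\text{ for all }j,\ \ \mm_{(2+\gm-\gw)^+}[g]<\infty\big\}.
\]
For every $\fin\in\tilde\Omega$, the problem \eqref{BS} has a unique solution in $\mathcal C([0,\infty),\tilde\Omega)\cap\mathcal C^1((0,\infty),L^1_2)$.
\end{corollary}

\begin{remark}\label{Remark: energy}
Conservation of energy is part of the notion of solution in \cite{AGP}: it is asserted for the flow in Section 3 there, and $\mm_2$ is a constant in the estimates on solutions. Definition \ref{Def: solution} asks only for an inequality. For $g\in\mathcal C([0,\infty),L^1_2)\cap\mathcal C^1((0,\infty),L^1_2)$ the condition is automatic if the collision integrals converge absolutely in $L^1_2$ for $t>0$, because \eqref{weak form} and \eqref{energy} then give $\frac{\md}{\md t}\mm_2[g]=0$. It cannot be dropped from Definition \ref{Def: solution}, since already for one monatomic gas the equation has solutions that gain energy \cite{Wen99,LW}. Such solutions are treated neither here nor in \cite{AGP}.
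\end{remark}

\begin{proof}[Proof of Theorem \ref{Th: main}]
There are three steps.

\subsubsection*{Existence}
Since $f=\cT f$ and $f(t)\in\cS$, equation \eqref{linear ODE} gives
\begin{equation}\label{defect eq}
\partial_tf=Q(f)-Df,\qquad D:=\lambda-\Lambda(f)\geq0 .
\end{equation}
We show that $D=0$. Let $\delta_k(t)=\mm_k[\fin]-\mm_k[f](t)\geq0$ for $k=0,2$. The mass missing from each species lies between $0$ and $\delta_0$. Also $Kx^{\g/2}\leq\lambda/\mm_0^j[\fin]$. Hence \eqref{Lambda} yields
\begin{equation}\label{D bound}
D\leq C\,(\lambda\,\delta_0+\delta_2).
\end{equation}

Integrate \eqref{defect eq} against $1$ and against $x$ over $(t_0,t)\times X$, where $t_0>0$. By \eqref{key} and \eqref{Gamma cons}, all terms are integrable and $Q(f)$ contributes zero. By \eqref{fixed point} and dominated convergence, $\delta_k(t_0)\leq\int(1-e^{-\lambda t_0})\fin\la\xi\ra^k\,\md\xi\to0$ as $t_0\to0$. Therefore
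\[
\delta_0(t)=\int_0^t\!\!\int Df\,\md\xi\,\md s,\qquad \delta_2(t)=\int_0^t\!\!\int Df\,x\,\md\xi\,\md s .
\]
In particular $\delta_0\leq\delta_2$, and $\delta_2$ is non-decreasing. Inserting \eqref{D bound} in the first identity, and using $\int\lambda f\,\md\xi\leq C$, gives
\[
\delta_0(t)\leq C\int_0^t(\delta_0+\delta_2)\,\md s\leq C\,t\,\delta_2(t).
\]
Inserting this and \eqref{D bound} in the second identity gives
\[
\delta_2(t)\leq C\int_0^t\Big(1+s\int\lambda f(s)\,x\,\md\xi\Big)\,\delta_2(s)\,\md s .
\]
The factor in parentheses is integrable by \eqref{key}, and $\delta_2$ is bounded. Gronwall's lemma gives $\delta_2=0$, so that $\delta_0=0$ and $D=0$. Thus $f$ conserves the species masses and the energy, and $\partial_tf=Q(f)$. By \eqref{bilinear}, $f$ is Lipschitz in time with values in $L^1$, so it is a solution.

\subsubsection*{Uniqueness}
Let $g$ be any solution. Its integral equation provides a version that is locally absolutely continuous in $t$ for almost every $\xi$. By \eqref{Gamma cons} with $\phi=\mathbf 1_{X_j}$, where both sides are finite, $g$ conserves the species masses. Hence $g(t)\in\cS$, and
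\[
\partial_tg+\lambda g=\Gamma(g)+\big(\lambda-\Lambda(g)\big)g\geq\Gamma(g).
\]
It follows that $g\geq\cT g$. Since $g\geq0=f^0$, induction gives $g\geq f^n$ for all $n$, so $g\geq f$. But $g(t)$ and $f(t)$ have the same mass, and therefore $g=f$.

\subsubsection*{Regularity in time}
The function $f$ is continuous with values in $L^1$. By \eqref{gen} it is locally bounded on $(0,\infty)$ in every $L^1_k$. The inequality $\|h\|_k^2\leq\|h\|_0\|h\|_{2k}$ then shows that $f\in\mathcal C((0,\infty),L^1_k)$ for every $k$. By \eqref{bilinear} the same holds for $Q(f)$, so $f\in\mathcal C^1((0,\infty),L^1_k)$.

Finally, let $\fin\in L^1_k$ with $k\geq2$. From $|h|=h+2h^-$ and \eqref{fixed point},
\[
\|f(t)-\fin\|_k\leq\mm_k[f](t)-\mm_k[\fin]+2\int\big(1-e^{-\lambda t}\big)\fin\,\la\xi\ra^k\,\md\xi .
\]
As $t\to0$, the integral tends to zero. The difference of moments vanishes if $k=2$, and it is at most $C_k\,t$ by \eqref{prop} if $k>2$. Hence $f$ is continuous at $t=0$ with values in $L^1_k$.
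\end{proof}

\begin{thebibliography}{99}

\bibitem{AC}
R.~Alonso and M.~\v Coli\'c.
\newblock Boltzmann framework for polyatomic gases: review on well-posedness, higher integrability and physical relevance.
\newblock arXiv:2502.20308, 2025.

\bibitem{AG}
R.~J. Alonso and I.~M. Gamba.
\newblock The Boltzmann equation for hard potentials with integrable angular transition: Coerciveness, exponential tails rates, and Lebesgue integrability.
\newblock arXiv:2211.09188, 2022.

\bibitem{AGP}
R.~J. Alonso, I.~M. Gamba, and M.~Pavi\'c-\v Coli\'c.
\newblock The Cauchy problem for Boltzmann bi-linear systems: The mixing of monatomic and polyatomic gases.
\newblock arXiv:2304.06005, 2023.

\bibitem{AL}
R.~Alonso and Z.~Li.
\newblock Well-posedness and time-asymptotic of Boltzmann equations for monatomic and polyatomic mixtures.
\newblock arXiv:2511.15185, 2025.

\bibitem{Ark}
L.~Arkeryd.
\newblock On the Boltzmann equation, I and II.
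\newblock {\em Arch. Rational Mech. Anal.}, 45:1--34, 1972.

\bibitem{BBBD}
C.~Baranger, M.~Bisi, S.~Brull, and L.~Desvillettes.
\newblock On the Chapman-Enskog asymptotics for a mixture of monoatomic and polyatomic rarefied gases.
\newblock {\em Kinet. Relat. Models}, 11(4):821--858, 2018.

\bibitem{BL}
C.~Borgnakke and P.~S. Larsen.
\newblock Statistical collision model for Monte Carlo simulation of polyatomic gas mixture.
\newblock {\em J. Comput. Phys.}, 18(4):405--420, 1975.

\bibitem{BDLP}
J.-F. Bourgat, L.~Desvillettes, P.~Le~Tallec, and B.~Perthame.
\newblock Microreversible collisions for polyatomic gases and Boltzmann's theorem.
\newblock {\em European J. Mech. B Fluids}, 13(2):237--254, 1994.

\bibitem{Des}
L.~Desvillettes.
\newblock Some applications of the method of moments for the homogeneous Boltzmann and Kac equations.
\newblock {\em Arch. Rational Mech. Anal.}, 123(4):387--404, 1993.

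\bibitem{DMS}
L.~Desvillettes, R.~Monaco, and F.~Salvarani.
\newblock A kinetic model allowing to obtain the energy law of polytropic gases in the presence of chemical reactions.
\newblock {\em Eur. J. Mech. B Fluids}, 24(2):219--236, 2005.

\bibitem{Fou}
N.~Fournier.
\newblock A recursive algorithm and a series expansion related to the homogeneous Boltzmann equation for hard potentials with angular cutoff.
\newblock arXiv:1703.10874, 2017.

\bibitem{GP-mix}
I.~M. Gamba and M.~Pavi\'c-\v Coli\'c.
\newblock On existence and uniqueness to homogeneous Boltzmann flows of monatomic gas mixtures.
\newblock {\em Arch. Ration. Mech. Anal.}, 235(1):723--781, 2020.

\bibitem{GP-poly}
I.~M. Gamba and M.~Pavi\'c-\v Coli\'c.
\newblock On the Cauchy problem for Boltzmann equation modeling a polyatomic gas.
\newblock {\em J. Math. Phys.}, 64:013303, 2023.

\bibitem{Gr07}
C.~P. Gr\"unfeld.
\newblock A nonlinear evolution equation in an ordered space, arising from kinetic theory.
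\newblock {\em Commun. Contemp. Math.}, 9:217--251, 2007.

\bibitem{Gr19}
C.~P. Gr\"unfeld.
\newblock A nonlinear evolution equation in an ordered Banach space, reconsidered.
\newblock arXiv:1905.00193, 2019.

\bibitem{LM}
X.~Lu and C.~Mouhot.
\newblock On measure solutions of the Boltzmann equation, part I: moment production and stability estimates.
\newblock {\em J. Differential Equations}, 252(4):3305--3363, 2012.

\bibitem{LW}
X.~Lu and B.~Wennberg.
\newblock Solutions with increasing energy for the spatially homogeneous Boltzmann equation.
\newblock {\em Nonlinear Anal. Real World Appl.}, 3(2):243--258, 2002.

\bibitem{LN}
Y.-L. Luo and J.-X. Nie.
\newblock Global renormalized solutions to Boltzmann systems modeling mixture gases of monatomic and polyatomic species.
\newblock arXiv:2601.07480, 2026.

\bibitem{MW}
S.~Mischler and B.~Wennberg.
\newblock On the spatially homogeneous Boltzmann equation.
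\newblock {\em Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 16(4):467--501, 1999.

\bibitem{Pov}
A.~Ya. Povzner.
\newblock The Boltzmann equation in the kinetic theory of gases.
\newblock {\em Mat. Sb. (N.S.)}, 58(100):65--86, 1962.

\bibitem{Wen97}
B.~Wennberg.
\newblock Entropy dissipation and moment production for the Boltzmann equation.
\newblock {\em J. Statist. Phys.}, 86(5-6):1053--1066, 1997.

\bibitem{Wen99}
B.~Wennberg.
\newblock An example of nonuniqueness for solutions to the homogeneous Boltzmann equation.
\newblock {\em J. Statist. Phys.}, 95:469--477, 1999.

\end{thebibliography}

\end{document}
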